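\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\title{Unavoidable cycle-contraction minors\\ from Menger's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge and Oxley determined the unavoidable minors that can be obtained from large $2$-connected graphs by contracting cycles. Their proof depends on Tutte's tree decomposition and on the unavoidable topological minors of $3$-connected graphs. This paper gives a short proof that uses only Menger's Theorem. The proof yields a slightly sharper conclusion and an explicit bound.
\end{abstract}

\section{Introduction}

Standard terminology is as in Diestel~\cite{Diestel}. Our graphs are finite and loopless, but may have parallel edges. A path may consist of a single vertex. If the vertex set of a connected graph is partitioned into two non-empty sets that induce connected subgraphs, then the edges between these sets form a \emph{bond}, and the two sets are its \emph{sides}.

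A graph is \emph{$2$-edge-connected} if it is connected, has at least two vertices, and has no cut edge. It is \emph{$2$-connected} if, in addition, it has no cut vertex. Thus, as in~\cite{GO}, the graph $B_n$ formed by $n$ parallel edges is $2$-connected when $n\geq 2$.

\subsection{Unavoidable families}

Many Ramsey-type theorems list a few highly structured graphs, one of which must occur in every large graph of a given connectivity. Oporowski, Oxley, and Thomas~\cite{OOT} gave such a list for the topological minors of $3$-connected graphs, and Allred, Ding, and Oporowski~\cite{ADO} gave one for the induced subgraphs of $2$-connected graphs. Ge and Oxley~\cite{GO} proved a dual of the latter result, in which one contracts cycles instead of deleting vertices. Our purpose is to give a short and elementary proof of their theorem.

\subsection{cc-minors}

A \emph{cycle-contraction minor}, or \emph{cc-minor}, of $G$ is a graph obtained from $G$ by a possibly empty sequence of contractions of cycles. Loops are removed as soon as they arise; this is again a contraction of cycles.

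When two graphs have just one edge $e$ and its ends in common, their \emph{$2$-sum} with \emph{basepoint} $e$ is their union with $e$ deleted. Take graphs $G_1,G_2,\dots,G_m$, each a copy of $K_3$, $B_3$, or $K_4$, and join each to the next by a $2$-sum. We require that the $m-1$ basepoints be distinct, and that two basepoints in the same copy of $K_4$ form a matching. The resulting graph is an \emph{$m$-template}. In the language of~\cite{GO}, it has a tree decomposition whose underlying tree is the path $G_1G_2\dots G_m$. A \emph{parallel-path extension} of a graph is obtained by replacing each edge by one or more internally disjoint paths between its ends. The following is the main result of Ge and Oxley~\cite[Theorem~1.5]{GO}.

\begin{theorem}\label{thm:GO}
For each positive integer $r$, there is an integer $g(r)$ with the following property. If $G$ is a $2$-connected graph with at least $g(r)$ edges, then some cc-minor of $G$ is a parallel-path extension of an $m$-template with $m\geq r$.
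\end{theorem}

A subdivision is a parallel-path extension, and the cycle $C_{r+2}$ is an $r$-template built from copies of $K_3$. Hence Theorem~\ref{thm:GO} follows from the next result, which is what we prove.

\begin{theorem}\label{main}
Let $r$ be a positive integer. Every $2$-connected graph with at least $\big(8(r+1)16^r\big)^{2r+1}$ edges has, as a cc-minor,
\begin{itemize}
\item[(i)] a subdivision of an $m$-template for some $m\geq r$; or
\item[(ii)] a parallel-path extension of $C_{r+2}$.
\end{itemize}
\end{theorem}

The proof in~\cite{GO} starts from Tutte's tree decomposition. A large $3$-connected piece is handled by the theorem of Oporowski, Oxley, and Thomas. A long chain of pieces is handled by a case analysis of the cc-minors of a $3$-connected graph that retain two given edges. We need none of these three ingredients, and $3$-connectivity plays no role here.

Section~\ref{sec:two} shows that (i) holds if there are two edges that lie together in no small bond. To find such edges, we repeatedly delete a tree and pass to a large component of what remains. This produces many disjoint trees, each separating the same two edges, and a bond containing both edges must use an edge of every tree. Descending through large components is familiar from Gy\'arf\'as's path argument~\cite{Gyarfas}, and Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW} use a related descent to build ladder minors.

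\subsection{A matroid perspective}

The closest later work concerns matroids, and none of it is used in our proofs. The cc-minors of $G$ correspond to flats of the cographic matroid $M^*(G)$. Ge~\cite{Ge} determined the unavoidable flats of large connected regular matroids, taking the $3$-connected cographic case from~\cite{GO}. He defines the distance between two elements as the size of a smallest circuit containing both, and shows that two distant elements force a large ladder-like flat~\cite[Section~3]{Ge}.

Our Theorem~\ref{thm:two} is essentially the cographic case of this last result, so only its proof is new. Ge deduces the result from a theorem of Ge, Oxley, and Singh~\cite{GOS}. That theorem rests on the canonical tree decomposition, a roundedness theorem, and the classification of the $3$-connected binary matroids with no $4$-wheel minor. We argue directly, by rerouting two paths along a pair of crossing rungs. Such rerouting was used for induced subgraphs in~\cite{ADO} and by Allred and Ellingham~\cite{AE}.

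\section{Preliminaries}\label{sec:pre}

The only result we quote is the following case of Menger's Theorem (see~\cite[Theorem~3.3.1]{Diestel}).

\begin{theorem}
Let $A$ and $B$ be sets of vertices in a graph. If no set of at most one vertex meets every path from $A$ to $B$, then there are two vertex-disjoint paths from $A$ to $B$.
\end{theorem}

Note that each bond of a contraction of a connected graph $G$ is a bond of $G$. In particular, contraction creates no cut edges. For a proper induced subgraph $Y$ of $G$, let $G_Y$ be obtained from $G$ by identifying all vertices outside $Y$ and removing the resulting loops. The next lemma extends a step in the proof of~\cite[Theorem~7.1]{GO}.

\begin{lemma}\label{lem:shrink}
Let $X$ be a $2$-edge-connected subgraph of a $2$-connected graph $G$, and let $Y$ be a component of $G-V(X)$. Then $G_Y$ is a $2$-connected cc-minor of $G$.
\end{lemma}

\begin{proof}
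Every component of $G-V(X)$ has a neighbor in $X$, so $G-V(Y)$ is connected. A cut edge of $G-V(Y)$ would have all of $X$, and hence all neighbors of $Y$, on one side, so it would be a cut edge of $G$. Thus $G-V(Y)$ has no cut edge, and we can contract cycles in it until a single vertex $c$ remains. Therefore $G_Y$ is a cc-minor of $G$, and it has no cut edge. It has no cut vertex since $G_Y-c=Y$ and, for each vertex $y$ of $Y$, the graph $G_Y-y$ is a contraction of $G-y$.
\end{proof}

For disjoint paths $P$ and $Q$, a \emph{$PQ$-path} is a path with one end in $P$, the other in $Q$, and no internal vertex in either. When $P$ and $Q$ are single vertices, the following fact appears in the proof of~\cite[Lemma~4.3]{GO}.

\begin{lemma}\label{lem:rungs}
Let $P$ and $Q$ be disjoint paths in a graph $G$. Suppose that every cycle meets both $P$ and $Q$, and that every vertex outside $P\cup Q$ has degree at least two. Then $G$ is the union of $P$, $Q$, and a set of internally disjoint $PQ$-paths. In particular, every vertex outside $P\cup Q$ has degree exactly two.
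\end{lemma}

\begin{proof}
Let $K$ be a component of $G-V(P\cup Q)$, with $k$ vertices say. By the hypothesis on cycles, $K$ is a tree that sends at most one edge to $P$ and at most one edge to $Q$. Hence the degrees in $G$ of its vertices sum to at most $2(k-1)+2=2k$. Equality must hold, so these degrees are all two and $K$ is the interior of a $PQ$-path. Finally, an edge outside $P\cup Q$ cannot have both ends in one of $P$ and $Q$, as it would lie in a cycle missing the other.
\end{proof}

A \emph{necklace} is obtained from a cycle of length at least three by replacing each edge $uv$ by a connected graph containing $u$ and $v$. This graph is a \emph{bead} with \emph{terminals} $u$ and $v$, and different beads meet only in common terminals.

\begin{lemma}\label{lem:necklace}
A $2$-connected necklace with $m$ beads has a parallel-path extension of $C_m$ as a cc-minor.
\end{lemma}

\begin{proof}
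As long as some bead has a cycle that misses one of its terminals, contract such a cycle. The graph remains a necklace with $m$ beads and no cut edge. When the process stops, apply Lemma~\ref{lem:rungs} to each bead, taking its terminals as $P$ and $Q$.
\end{proof}

\section{cc-minors that retain two edges}\label{sec:two}

This section gives our one way of producing outcome (i) of Theorem~\ref{main}.

\begin{theorem}\label{thm:two}
Let $r$ be a positive integer, and let $e$ and $f$ be distinct edges of a $2$-connected graph $G$. If every bond containing $e$ and $f$ has at least $2r+2$ edges, then $G$ has, as a cc-minor, a subdivision of an $m$-template for some $m\geq r$.
\end{theorem}

\begin{proof}
Among the $2$-connected cc-minors of $G$ that contain $e$ and $f$, choose $H$ with the fewest edges. An \emph{$ef$-path} is a path in $H$ from an end of $e$ to an end of $f$.

\begin{sublemma}\label{sub:meets}
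Every cycle of $H$ meets every $ef$-path.
\end{sublemma}

Suppose that a cycle $C$ misses an $ef$-path, and let $Y$ be the component of $H-V(C)$ containing that path. Both $e$ and $f$ have an end in $Y$, so they are edges of $H_Y$. By Lemma~\ref{lem:shrink}, $H_Y$ contradicts the choice of $H$. Thus~\ref{sub:meets} holds.

\medskip

By Menger's Theorem, $H$ has disjoint paths $P=p_0p_1\dots p_s$ and $Q=q_0q_1\dots q_t$ such that $e$ joins $p_0$ to $q_0$, and $f$ joins $p_s$ to $q_t$. By~\ref{sub:meets} and Lemma~\ref{lem:rungs}, the rest of $H$ consists of internally disjoint $PQ$-paths, which we call \emph{rungs}. Two of the rungs are $e$ and $f$. Choosing one edge from each rung gives a bond of $H$, and hence of $G$, so there are at least $2r+2$ rungs. A rung with ends $p_a$ and $q_b$ has \emph{position} $(a,b)$. We compare positions coordinatewise.

\begin{sublemma}\label{sub:cross}
If rungs $R$ and $R'$ have positions $(i,l)$ and $(j,k)$, where $i<j$ and $k<l$, then every other rung has position at most $(i,k)$ or at least $(j,l)$.
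\end{sublemma}

Consider the disjoint $ef$-paths
\[
P'=p_0\dots p_i\,R\,q_l\dots q_t \qquad\text{and}\qquad Q'=q_0\dots q_k\,R'\,p_j\dots p_s.
\]
By Lemma~\ref{lem:rungs} applied to $P'$ and $Q'$, the internal vertices of $p_i\dots p_j$ and of $q_k\dots q_l$ have degree two, so they meet no rung. Thus every other rung has its ends in $P'\cup Q'$. If both ends were on one of $P'$ and $Q'$, there would be a cycle missing the other. Hence the rung joins $P'$ to $Q'$, and~\ref{sub:cross} follows.

\medskip

We now read off the template by sweeping from $e$ to $f$. We keep two marked vertices $p_i$ and $q_k$, initially $p_0$ and $q_0$. A rung other than $e$ and $f$ is \emph{available} until it has been used. The following moves, shown in Figure~\ref{fig:moves}, preserve the property that every available rung has position at least $(i,k)$.
\begin{itemize}
\item[(a)] If an available rung has position $(i,k)$, use it and keep the marks in place.
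\item[(b)] If $i<s$ and no available rung meets $p_i$, use the edge $p_ip_{i+1}$ and move the mark from $p_i$ to $p_{i+1}$. The symmetric move on $Q$ is also allowed.
\item[(c)] Suppose that neither (a) nor (b) applies and that $(i,k)\neq(s,t)$. By symmetry, assume that $i<s$. Then some available rung has position $(i,l)$ with $l>k$. Hence $k<t$, so some available rung has position $(j,k)$ with $j>i$. Use these two rungs and the paths $p_i\dots p_j$ and $q_k\dots q_l$, and move the marks to $p_j$ and $q_l$. As (a) did not apply,~\ref{sub:cross} shows that every rung still available has position at least $(j,l)$.
\end{itemize}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\node[v,label=above:$p_i$] (a1) at (0,1.4) {};
\node[v,label=below:$q_k$] (a2) at (0,0) {};
\draw (a1)--(a2);
\draw[dashed] (a1) to[bend left=50] (a2);
\draw[dashed] (a1) to[bend right=50] (a2);
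\node at (0,-1) {(a)};
\node[v,label=above:$p_i$] (b1) at (2.5,1.4) {};
\node[v,label=above:$p_{i+1}$] (b2) at (4,1.4) {};
\node[v,label=below:$q_k$] (b3) at (3.25,0) {};
\draw (b1)--(b2);
\draw[dashed] (b1)--(b3)--(b2);
\node at (3.25,-1) {(b)};
\node[v,label=above:$p_i$] (c1) at (6,1.4) {};
\node[v,label=above:$p_j$] (c2) at (7.8,1.4) {};
\node[v,label=below:$q_k$] (c3) at (6,0) {};
\node[v,label=below:$q_l$] (c4) at (7.8,0) {};
\draw (c1)--(c2)--(c3)--(c4)--(c1);
\draw[dashed] (c1)--(c3);
\draw[dashed] (c2)--(c4);
\node at (6.9,-1) {(c)};
\end{tikzpicture}
\caption{The three moves. Dashed edges join the marks before and after the move.}\label{fig:moves}
\end{figure}

Make moves until none is possible. Then the marks are at $p_s$ and $q_t$, and every edge other than $e$ and $f$ has been used exactly once. Each move uses at most two rungs, so the number $m$ of moves is at least $r$.

Let $e_0=e$ and $e_m=f$. For $0<h<m$, let $e_h$ be a new edge joining the vertices that are marked after move $h$. The paths used in the first $h$ moves meet those used later only in the ends of $e_h$. For $1\leq h\leq m$, the paths used in move $h$, together with $e_{h-1}$ and $e_h$, form a subdivision of $B_3$, $K_3$, or $K_4$ in which $e_{h-1}$ and $e_h$ are not subdivided. In the case of $K_4$, these two edges form a matching. Since $H$ is obtained from these $m$ graphs by $2$-sums with basepoints $e_1,e_2,\dots,e_{m-1}$, it is a subdivision of an $m$-template.
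\end{proof}

\section{cc-minors of $r$-free graphs}\label{sec:free}

For the rest of the paper, fix a positive integer $r$, and put
\[
\Delta=4^r \qquad\text{and}\qquad \lambda=8(r+1)\Delta^2.
\]
Call a graph \emph{$r$-free} if it is $2$-connected and has no cc-minor of either kind listed in Theorem~\ref{main}. Every $2$-connected cc-minor of an $r$-free graph is $r$-free. We first bound the degrees in such a graph. The proof reduces to a tree plus one vertex, as in~\cite[Section~7]{GO}, and then follows a heavy path of the kind used in~\cite{ST}.

\begin{lemma}\label{lem:degree}
Every vertex of an $r$-free graph $G$ has degree at most $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $d(c)>4^r$. Contract cycles that avoid $c$ until we reach a graph $H$ for which $H-c$ is a tree $T$. This does not change $d(c)$. As $H$ has no cut edge, for each vertex $y$ of $T$, every component of $T-y$ contains a neighbor of $c$. Thus $H$ is $2$-connected, and so is $r$-free.

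Split $c$ into $d(c)$ vertices of degree one. This turns $H$ into a tree whose leaves are exactly these vertices. Root this tree at a leaf and descend to another leaf, always choosing a child whose subtree has the most leaves. Let $e$ and $f$ be the first and last edges of this path, let $P$ be its interior, and let $d_1,d_2,\dots,d_n$ be the numbers of children of the vertices of $P$. Then
\[
2^{2r}\leq d(c)-1\leq \prod_{i=1}^n d_i\leq \prod_{i=1}^n 2^{d_i-1}.
\]
Hence $\sum_{i=1}^n(d_i-1)\geq 2r$, that is, at least $2r$ edges other than $e$ and $f$ leave $P$. Continue each of them down to a leaf. Together with $e$ and $f$, this gives $2r+2$ edge-disjoint paths in $H$ from $P$ to $c$.

A bond of $H$ containing $e$ and $f$ has $c$ on one side and both ends of $P$ on the other. The latter side induces a subtree of $T$, so it contains all of $P$. Thus the bond has at least $2r+2$ edges. By Theorem~\ref{thm:two}, $H$ is not $r$-free, a contradiction.
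\end{proof}

The next lemma is the step that we shall iterate.

\begin{lemma}\label{lem:step}
Let $c$ be a vertex of an $r$-free graph $G$, and suppose that $J=G-c$ has $n$ vertices, where $n\geq\lambda$. Then there are a tree $Z$ in $J$ containing every neighbor of $c$, and a component $Y$ of $J-V(Z)$, such that $|V(Y)|\geq n/\lambda$ and $G_Y$ is $r$-free.
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of $c$, so $2\leq |N|\leq\Delta$. Take a spanning tree $T$ of $J$, and let $T_0$ be its minimal subtree containing $N$. A \emph{node} is a vertex that is in $N$ or has degree at least three in $T_0$. Every leaf of $T_0$ is in $N$. Hence there are fewer than $2\Delta$ nodes, and they divide $T_0$ into fewer than $2\Delta$ paths, which we call \emph{segments}.

\begin{sublemma}\label{sub:cut}
Every cut vertex of $J$ is in $T_0$, and each segment has at most $r$ cut vertices of $J$ in its interior.
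\end{sublemma}

If $z$ is a cut vertex of $J$, then, as $G-z$ is connected, every component of $J-z$ meets $N$. Hence $z$ is in $T_0$. Now suppose that cut vertices $z_1,z_2,\dots,z_{r+1}$ of $J$ occur in this order in the interior of a segment. Since $T_0-z_i$ contains $N$ and has two components, $J-z_i$ has exactly two components. Let $L_i$ and $R_i$ be their vertex sets, containing the first and last vertices of the segment, respectively. Then $L_i\cup\{z_i\}\subseteq L_{i+1}$ for $1\leq i\leq r$, and $N\subseteq L_1\cup R_{r+1}$. Thus $G$ is a necklace whose $r+2$ beads are induced by the sets
\[
L_1\cup\{c,z_1\},\qquad (R_i\cap L_{i+1})\cup\{z_i,z_{i+1}\}\ \ (1\leq i\leq r),\qquad R_{r+1}\cup\{z_{r+1},c\}.
\]
By Lemma~\ref{lem:necklace}, $G$ is not $r$-free. This contradiction proves~\ref{sub:cut}.

\medskip

Let $S$ consist of the nodes and the cut vertices of $J$. By~\ref{sub:cut}, $S\subseteq V(T_0)$ and $|S|\leq 2(r+1)\Delta\leq n/2$. By Lemma~\ref{lem:degree}, the number of components of $T-S$ is at most $\Delta|S|\leq\lambda/4$. Hence the vertex set $W$ of some component satisfies $|W|\geq 2n/\lambda$.

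\begin{sublemma}\label{sub:half}
There is a subset $W'$ of $W$ such that $|W'|\geq |W|/2$ and both $J[W']$ and $J-W'$ are connected.
\end{sublemma}

If three edges of $T$ left $W$, they would end in three vertices of $S$, and the subtree of $T_0$ joining these vertices would have a degree-three vertex in $W$. But $W$ contains no node. Thus $T-W$, and hence $J-W$, has at most two components. If $J-W$ is connected, take $W'=W$. Otherwise, let $A$ and $B$ be its components. As $W$ contains no cut vertex of $J$, Menger's Theorem gives two disjoint paths in $J[W]$, each joining a neighbor of $A$ to a neighbor of $B$. Since $J[W]$ is connected, we can extend the vertex sets of these paths, one vertex at a time, to a partition of $W$ into two sets that induce connected subgraphs. Let $W'$ be a largest of the two sets. The other set connects $A$ to $B$, so~\ref{sub:half} holds.

\medskip

Since $N$ avoids $W'$, we may choose a minimal tree $Z$ in $J-W'$ containing $N$. Let $Y$ be the component of $J-V(Z)$ containing $W'$. Then $|V(Y)|\geq n/\lambda$. Every leaf of $Z$ is in $N$, so adding $c$ and its incident edges to $Z$ gives a $2$-edge-connected subgraph of $G$. By Lemma~\ref{lem:shrink}, $G_Y$ is a $2$-connected cc-minor of $G$, and is therefore $r$-free.
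\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to apply Lemma~\ref{lem:step} $2r$ times.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is $r$-free and has at least $\lambda^{2r+1}$ edges. By Lemma~\ref{lem:degree}, $G$ has more than $2\lambda^{2r}$ vertices. Choose a vertex $c$ and let $Y_0=G-c$, so that $G_{Y_0}=G$. For $i=1,2,\dots,2r$ in turn, apply Lemma~\ref{lem:step} to $G_{Y_{i-1}}$ and its unique vertex outside $Y_{i-1}$. This gives a tree $Z_i$ in $Y_{i-1}$ and a component $Y_i$ of $Y_{i-1}-V(Z_i)$ such that $|V(Y_i)|\geq 2\lambda^{2r-i}$ and $(G_{Y_{i-1}})_{Y_i}$, which equals $G_{Y_i}$, is $r$-free.

The trees $Z_1,Z_2,\dots,Z_{2r}$ are disjoint subgraphs of $G$. Moreover, $Z_i$ contains every vertex of $Y_{i-1}$ that has a neighbor outside $Y_{i-1}$. Therefore every edge of $G$ with exactly one end in $Y_i$ has its other end in $Z_i$.

Let $e$ be an edge meeting $c$, and let $f$ be an edge of $Y_{2r}$. For each $i$ in $\{1,2,\dots,2r\}$, both ends of $e$ are outside $Y_i$, both ends of $f$ are in $Y_i$, and neither $e$ nor $f$ is an edge of $Z_i$. Let $D$ be a bond of $G$ containing $e$ and $f$. Each side of $D$ induces a connected subgraph containing an end of $e$ and an end of $f$, so each side meets $Z_i$. As $Z_i$ is connected, $D$ contains an edge of $Z_i$. This holds for every $i$, so $|D|\geq 2r+2$. By Theorem~\ref{thm:two}, $G$ is not $r$-free, a contradiction.
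\end{proof}

\end{document}
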